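\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\def\dom{\mathrm{dom}\,}
\def\pa{\partial}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\la{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ri}{\mathbb{R}\cup\{+\infty\}}
\newcommand{\Crit}{\text{\rm-Crit}\,}
\newcommand{\gs}[1]{|\widetilde\nabla #1|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\title{Slopes of Functions Unbounded Below\\ and a Characterisation of Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We find all Banach spaces in which a lower semicontinuous convex function is determined, up to a constant, by its slope as soon as the infimum of the slope is zero. They are the Hilbert spaces and the spaces of dimension at most two. In a Hilbert space every proper lower semicontinuous convex function is determined, up to a constant, by its slope and its Crandall--Pazy direction.
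\end{abstract}

\section*{Introduction}
Let $f$ and $g$ be proper lower semicontinuous functions on a complete metric space. If $f$ is bounded below and its global slope dominates that of $g$, then
\begin{equation}\label{eq:tz}
f-\inf f\ge g-\inf g .
\end{equation}
This is Theorem~1 of Ivanov and Zlateva \cite{IZ}, and it goes back to Thibault and Zagrodny \cite{TZ}; see also \cite{DLS,DS}. It implies that on a Banach space two lower semicontinuous convex functions which are \emph{bounded below} and have the same slope differ by a constant. The Hilbert case was known from \cite{BCD,PSV}. From this consequence \cite{IZ} derives the Moreau--Rockafellar Theorem.

Our subject is what remains without a lower bound. The functions $x$ and $-x$ on $\R$ show that some condition is needed. The natural one is that the infimum of the slope be zero. It holds for functions bounded below, and also for those which go to $-\infty$ more slowly than linearly.

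The closest result we know is due to Daniilidis, Salas and Tapia-Garc\'{\i}a \cite{DST}. They work in a Hilbert space and prescribe, along with the slope, the Crandall--Pazy direction $p_f$, which vanishes exactly when the infimum of the slope does. They obtain determination for convex functions of class $C^{1,1}_{\rm loc}$, and also when this direction is attained.

We prove the following for arbitrary proper lower semicontinuous convex functions $f,g$ with the same slope.
\begin{itemize}
\item In a Hilbert space $f-g$ is $\|p_f-p_g\|$-Lipschitz (Theorem~\ref{thm:hilbert}). So the smoothness and attainment assumptions of \cite{DST} can both be dropped.
\item In any normed plane $f-g$ is constant if the infimum of the slope is zero (Theorem~\ref{thm:plane}).
\item The last statement fails in \emph{every} non-Hilbert Banach space of dimension at least three, even for Lipschitz functions (Theorem~\ref{thm:main}).
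\end{itemize}
In metric spaces we also remove the lower bound, and the factor $r<1$, from the formula for $\inf(f-rg)$ in \cite[Theorem~3]{IZ}.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:prop} collects the lemmas. The theorems are proved in Section~\ref{sec:res}, and Section~\ref{sec:mrt} restates them for subdifferentials. A characterisation of ellipsoids needed for Theorem~\ref{thm:main} is proved in the Appendix.

\section{Definitions}\label{sec:def}
Let $(M,\rho)$ be a metric space and let $f:M\to\Ri$ be proper. The \emph{local} and the \emph{global slope} of $f$ at $x\in\dom f$ are
$$
|\nabla f|(x):=\limsup_{y\to x}\frac{[f(x)-f(y)]^+}{\rho(x,y)},\qquad
\gs f(x):=\sup_{y\ne x}\frac{[f(x)-f(y)]^+}{\rho(x,y)}.
$$
Outside $\dom f$ both are $+\infty$. We set
$$
\eps\Crit f:=\{x:\ \gs f(x)\le\eps\},\qquad \sigma(f):=\inf\gs f .
$$

For a real Banach space $X$, let $\Gamma(X)$ be the set of proper lower semicontinuous convex functions on $X$. For $f\in\Gamma(X)$,
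$$
|\nabla f|(x)=\gs f(x)=\min\{\|p\|:\ p\in\pa f(x)\},
$$
with $\min\varnothing=+\infty$, see \cite[Lemma~3.2]{TZ}. This function of $x$ is lower semicontinuous. The domain of the conjugate $f^*$ consists of those $p$ for which $f-p$ is bounded below. Ekeland's principle applied to $f-p$ gives $\sigma(f)=\mathrm{dist}(0,\dom f^*)$. Thus $\sigma(f)=0$ if and only if $f+\eps\|\cdot\|$ is coercive for every $\eps>0$.

If $X$ is a Hilbert space, the \emph{Crandall--Pazy direction} $p_f$ is the element of least norm of the convex set $\ol{\dom f^*}=\ol{\pa f(X)}$. Any sequence in this set whose norms tend to $\sigma(f)$ converges to $p_f$.

The counterexamples will be built from the following finite objects. Let $Y$ be a finite-dimensional normed space, let $S^*$ be the unit sphere of $Y^*$, and put
$$
J(P):=\{v\in Y:\ \|v\|=1,\ P(v)=\|P\|\},\qquad P\in Y^*.
$$
A \emph{move} from $(P,Q)\in S^*\times S^*$ to $(P',Q')\in S^*\times S^*$ is a choice of $\theta\in(0,1)$, $v\in J(P)$ and $w\in J(Q)$ such that
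$$
N:=P-\theta P',\qquad \ol N:=Q-\theta Q'
$$
satisfy one of two conditions. Either $\ol N$ is a positive multiple of $N$, and the move is \emph{flat}, or
\begin{equation}\label{eq:strict}
N(w)\ol N(v)>N(v)\ol N(w),
\end{equation}
and the move is \emph{strict}. A \emph{cycle} is a finite closed chain of moves, at least one of them strict, in which all the functionals $N,\ol N$ of the chain are positive on all the vectors $v,w$ of the chain.

On $\R^2$ we write $|\cdot|$ for the Euclidean norm and a dot for the scalar product.

\section{Properties of the slopes}\label{sec:prop}
The Hausdorff regularisation reduces our questions to Lipschitz functions.

\begin{lemm}\label{lem:env}
Let $f:M\to\Ri$ be proper and lower semicontinuous, and let $k>\sigma(f)$. Then $f_k(x):=\inf_y\{f(y)+k\rho(x,y)\}$ is finite and $k$-Lipschitz, it equals $f$ exactly on $k\Crit f$, and
$$
\gs{f_k}=\min\{\gs f,k\}.
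$$
Moreover, $f_k\to f$ pointwise as $k\to\infty$.
\end{lemm}
\begin{proof}
Since $k\Crit f\neq\varnothing$, the function $f$ has a $k$-Lipschitz minorant. So everything except the formula for the slope is standard.

Let $s:=\gs f(x)\le k$. Then $f(x)-s\rho(\cdot,x)\le f_k\le f$, with equalities at $x$. Hence $\gs{f_k}(x)=s$.

If $s>k$, then $f_k(x)<f(x)$. By lower semicontinuity, a minimising sequence $(y_n)$ for $f_k(x)$ eventually stays away from $x$. Since
$$
f_k(x)-f_k(y_n)\ge f_k(x)-f(y_n)=k\rho(x,y_n)-o(1),
$$
we get $\gs{f_k}(x)=k$.
\end{proof}

If $f\in\Gamma(X)$, then $f_k$ is convex and $\dom f_k^*=\{p\in\dom f^*:\|p\|\le k\}$. In a Hilbert space this gives $p_{f_k}=p_f$.

The next lemma uses the classical alternating proximal iteration. Part (i) is the usual firm nonexpansiveness argument, cf.\ \cite{BR}. The main point is (ii): when the slopes agree, the iteration almost preserves $f-g$ for all time.

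\begin{lemm}\label{lem:prox}
Let $f,g$ be convex $k$-Lipschitz functions on a Hilbert space with the same slope $s$. Let $h_n:=f$ for odd $n$ and $h_n:=g$ for even $n$. Given $\tau>0$ and $x_0$, let $x_n$ be the minimiser of $h_n+\|\cdot-x_{n-1}\|^2/(2\tau)$. Define $(y_n)$ from $y_0$ in the same way. Then
\begin{itemize}
\item[(i)] $\|x_n-y_n\|\le\|x_0-y_0\|$ and $s(x_n)\to\inf s$;
\item[(ii)] $|(f-g)(x_{2m})-(f-g)(x_0)|\le7\tau k^2$ for all $m$.
\end{itemize}
\end{lemm}
\begin{proof}
We have $v_n:=(x_{n-1}-x_n)/\tau\in\pa h_n(x_n)$. Hence
$$
\tau\|v_{n+1}\|^2\le h_{n+1}(x_n)-h_{n+1}(x_{n+1})\le s(x_n)\,\tau\|v_{n+1}\|,
$$
and therefore
\begin{equation}\label{eq:mono}
\|v_{n+1}\|\le s(x_n)\le\|v_n\|\le s(x_0)\le k,\qquad n\ge1 .
\end{equation}

(i) Let $w_n:=(y_{n-1}-y_n)/\tau$. The monotonicity of $\pa h_n$ gives
$$
\|x_{n-1}-y_{n-1}\|^2\ge\|x_n-y_n\|^2+\tau^2\|v_n-w_n\|^2 .
$$
So the distances do not increase, and $v_n-w_n\to0$. By \eqref{eq:mono}, $\lim s(x_n)=\lim\|w_n\|\le s(y_0)$, and $y_0$ is arbitrary.

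(ii) Put $\Delta_n:=h_n(x_n)-h_n(x_{n+2})$. Since $x_n-x_{n+2}=\tau(v_{n+1}+v_{n+2})$, the subgradient inequality and \eqref{eq:mono} give
\begin{align*}
\Delta_n&\ge\tau\langle v_{n+1},v_{n+2}\rangle+\tau\|v_{n+2}\|^2,\\
\Delta_{n+1}&\le\tau\langle v_{n+1},v_{n+2}+v_{n+3}\rangle\le\tau\langle v_{n+1},v_{n+2}\rangle+\tau\|v_{n+1}\|^2 .
\end{align*}
Thus $\Delta_{n+1}-\Delta_n\le\tau(\|v_{n+1}\|^2-\|v_{n+2}\|^2)$. The right-hand sides are nonnegative and their sum is at most $\tau k^2$. Summing separately over odd and over even $n\le 2m$, we obtain
\begin{align*}
[g(x_2)-g(x_{2m+2})]-[f(x_1)-f(x_{2m+1})]&\le\tau k^2,\\
[f(x_3)-f(x_{2m+3})]-[g(x_2)-g(x_{2m+2})]&\le\tau k^2 .
\end{align*}
One step changes $f$ and $g$ by at most $\tau k^2$. Hence the values of $f-g$ at $x_2$ and $x_{2m+2}$ differ by at most $3\tau k^2$, and those at $x_0$ and $x_2$ by at most $4\tau k^2$.
\end{proof}

In the next two lemmas $X=\R^2$ carries an arbitrary norm. For $P\in X^*$ we put $P^\perp:=(-P_2,P_1)\in X$, so that $N\cdot P^\perp=\det(P,N)$. One should think of $P,Q$ as the gradients of $f,g$, of $A,B$ as their Hessians, and of $\gamma$ as the gradient of the common slope.

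\begin{lemm}\label{lem:alg}
Let $P\ne Q$, $\|P\|=\|Q\|=\eps$, $\det(P,Q)\ge0$ and $b:=P^\perp-Q^\perp$. Let $A,B$ be symmetric positive semidefinite matrices such that $Av=Bw=\gamma$ for all $v\in J(P)$, $w\in J(Q)$. Then
$$
\Sigma:=\det(P,Ab)-\det(Q,Bb)\ge\tfrac12\|b\|\,\gamma\cdot b\ge0 .
$$
\end{lemm}
\begin{proof}
Fix $v\in J(P)$ and $w\in J(Q)$, and put
$$
t:=\|b\|,\quad d:=\frac{\det(P,Q)}\eps,\quad \alpha:=1-\frac{Q(v)}\eps,\quad \beta:=1-\frac{P(w)}\eps .
$$
Then $\alpha,\beta\in[0,2]$. Also $P(b)=Q(b)=\eps d$, so $0\le d\le t$. We have
\begin{equation}\label{eq:b}
b=dv+\alpha P^\perp=dw-\beta Q^\perp,
\end{equation}
as one sees by applying $P$ and $\det(v,\cdot)$, respectively $Q$ and $\det(w,\cdot)$. The vector $\beta v+\alpha w$ is annihilated by $P-Q$, so it equals $mb$ for some $m\in\R$. Taking norms and applying $P$, we get
$$
mt\le\alpha+\beta,\qquad md=\alpha+\beta-\alpha\beta\ge0 .
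$$

We first show that $\gamma\cdot b\ge0$. Since $\gamma\cdot v\ge0$ and $\gamma\cdot w\ge0$, this is clear if $m>0$ or $\alpha=0$. Otherwise either $d=0$ and $Q=-P$, or $m=0$ and $w=-v$. In both cases $-v\in J(Q)$. Then $Av=-Bv$, which forces $\gamma=0$.

By \eqref{eq:b},
$$
\Sigma=d\,\gamma\cdot b+\alpha P^\perp\cdot AP^\perp+\beta Q^\perp\cdot BQ^\perp\ge d\,\gamma\cdot b .
$$
If $\alpha\beta=0$, then $d=t$ and we are done. Otherwise we use \eqref{eq:b} together with $b\cdot Ab\ge2t\,\gamma\cdot b-t^2\gamma\cdot v$ and $b\cdot Bb\ge2t\,\gamma\cdot b-t^2\gamma\cdot w$:
\begin{align*}
\alpha\beta\,\Sigma&=\beta\, b\cdot Ab+\alpha\, b\cdot Bb-(\alpha+\beta)d\,\gamma\cdot b\\
&\ge\big((\alpha+\beta)(2t-d)-mt^2\big)\gamma\cdot b\ \ge\ \alpha\beta\,(t-d)\,\gamma\cdot b .
\end{align*}
It remains to average the two lower bounds for $\Sigma$.
\end{proof}

On the dual plane slit along the nonpositive first axis define the $C^1$ function
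$$
\vartheta(P):=\int_0^{\arg P}\|(\cos t,\sin t)\|^{-2}\,dt .
$$
Its differential at $P$ is $\det(P,\cdot)/\|P\|^2$. Fix $c>0$ such that
$$
2c\,|\vartheta(Q)-\vartheta(P)|\le\|P^\perp-Q^\perp\|\quad\text{for all }P,Q\in S^*\text{ with }P_1,Q_1\ge0 .
$$

\begin{lemm}\label{lem:div}
Let $f,g$ be Lipschitz convex functions on $\R^2$ with the same, nowhere vanishing, slope. Assume that all their subgradients have nonnegative first coordinate. Define almost everywhere
$$
P:=\nabla f,\quad Q:=\nabla g,\quad \eps:=\|P\|,\quad b:=P^\perp-Q^\perp,\quad \Phi:=\eps^c(\vartheta(Q)-\vartheta(P)).
$$
If $\chi\in C^1(\R)$ is nondecreasing and vanishes on $(-\infty,0]$, then $\dv(\chi(\Phi)b)$ is a nonpositive measure.
\end{lemm}
\begin{proof}
The maps $P,Q,\eps$ are locally of bounded variation, and $\eps$ is locally bounded away from zero. The field $V:=\chi(\Phi)b$ is a $C^1$ function of them. By Vol'pert's chain rule \cite[Theorem~3.96]{AFP}, the diffuse part of $DV$ is given by the classical formula, and the jump part by the one-sided values of $V$.

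\textsc{Diffuse part.} Let $A,B$ be the densities of the diffuse parts of $DP,DQ$ with respect to the variation of the diffuse part of $D(P,Q)$. They are symmetric and positive semidefinite. We use the chain rule of Ambrosio and Dal Maso \cite{ADM}. It says that, almost everywhere for this measure, a Lipschitz function is differentiable at the precise value of $(P,Q)$ along the subspace $\{(Ah,Bh):h\in\R^2\}$, and that the classical formula holds with this differential. For a convex function the differential is the restriction of any subgradient. Since $\eps=\|P\|=\|Q\|$, the diffuse part of $D\eps$ has density $\gamma=Av=Bw$ for all $v\in J(P)$, $w\in J(Q)$.

The field $b$ contributes nothing to the divergence, because $A$ and $B$ are symmetric. So the density of $\dv V$ is $\chi'(\Phi)$ times
\begin{equation}\label{eq:dPhi}
\eps^{c-1}\big(c\,(\vartheta(Q)-\vartheta(P))\,\gamma\cdot b-\Sigma/\eps\big).
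\end{equation}
Where $\Phi>0$, this is nonpositive by Lemma~\ref{lem:alg} and the choice of $c$.

\textsc{Jump part.} Let $x$ be a jump point of $(P,Q)$, with normal $n$ and one-sided values $P^\pm,Q^\pm$. Blowing up at $x$, we see that $\pa f(x)=[P^-,P^+]$, $\pa g(x)=[Q^-,Q^+]$, and that $P^+-P^-$, $Q^+-Q^-$ are nonnegative multiples of $n$. We have $\|P^\pm\|=\|Q^\pm\|$. The minima of the norm on the two segments agree too, since they are the slopes at $x$.

On each segment the norm strictly decreases, then is constant, then strictly increases (each part may be trivial). Matching equal values, we get a Lipschitz path $(P(t),Q(t))$ from $(P^-,Q^-)$ to $(P^+,Q^+)$ with
$$
\|P(t)\|=\|Q(t)\|=:\eps(t),\qquad \dot P=\la n,\quad \dot Q=\la' n,\qquad \la,\la'\ge0 .
$$
For almost all $t$ we have $\dot\eps=\dot P(v)=\dot Q(w)$ for all $v\in J(P)$, $w\in J(Q)$. So, where $\Phi>0$, Lemma~\ref{lem:alg} applies to $A=\la\,n\otimes n$, $B=\la' n\otimes n$, $\gamma=\dot\eps n$. For these data \eqref{eq:dPhi} equals $(b\cdot n)\dot\Phi$, which is therefore nonpositive. As $b\cdot n$ is constant along the path, $(V^+-V^-)\cdot n\le0$.
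\end{proof}

The last lemma turns a cycle into two functions with the same slope. They are Busemann-type functions of two broken rays, defined by a discrete form of the usual control formula for the eikonal equation.

\begin{lemm}\label{lem:cycle}
If a finite-dimensional normed space $Y$ has a cycle, then there are Lipschitz convex $f,g:Y\to\R$ such that $|\nabla f|=|\nabla g|$, $\sigma(f)=0$, and $f-g$ is not constant.
\end{lemm}
\begin{proof}
Run through the cycle periodically, starting with a strict move, and multiply each pair by the product $\eps_k$ of the preceding $\theta$'s. We get $P_k,Q_k$ of norm $\eps_k\searrow0$, and $v_k\in J(P_k)$, $w_k\in J(Q_k)$, for $k\ge0$. The functionals $N_k:=P_{k-1}-P_k$ and $\ol N_k:=Q_{k-1}-Q_k$ are positive on all $v_j,w_j$.

Put $x_0=y_0=0$, $x_{k+1}:=x_k+t_kv_k$ and $y_{k+1}:=y_k+s_kw_k$, choosing $t_k,s_k\ge1$ so that
\begin{equation}\label{eq:sep}
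N_{k+1}(y_{k+1}-x_{k+1})\ge0\ge\ol N_{k+1}(y_{k+1}-x_{k+1}).
\end{equation}
For a flat move both sides can be made zero. For a strict move, \eqref{eq:strict} lets us fix $s_k/t_k$ strictly between $N_{k+1}(v_k)/N_{k+1}(w_k)$ and $\ol N_{k+1}(v_k)/\ol N_{k+1}(w_k)$. Then both inequalities are strict for large $t_k$, and we take such a $t_k$.

Let $C_0:=Y$ and $C_k:=\ol{\rm conv}\,\{x_j,y_j:j\ge k\}$ for $k\ge1$. These sets decrease. Their intersection is empty, because $N_1(x_j)\to\infty$ and $N_1(y_j)\to\infty$. By \eqref{eq:sep}, $x_k$ minimises $N_k$ on $C_k$, and $y_k$ minimises $\ol N_k$ on $C_k$. For $m\ge0$ and $z\in Y$ let
$$
f^m(z):=\inf\sum_{k\ge m}\eps_k\big(\|z_{k+1}-z_k\|-t_k\big).
$$
The infimum is over all sequences with $z_m=z$, $z_k\in C_k$ for $k>m$, and $z_k=x_k$ for large $k$. With $d_k:=z_k-x_k$, the sum is at least
$$
\sum_{k\ge m}P_k(d_{k+1}-d_k)=-P_m(d_m)+\sum_{k>m}N_k(d_k)\ge-P_m(z-x_m).
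$$
So $f^m$ is finite, convex and $\eps_m$-Lipschitz, and
\begin{equation}\label{eq:sub}
f^m(x_m)=0,\qquad f^m\ge-P_m(\cdot-x_m).
\end{equation}
Moreover,
\begin{equation}\label{eq:dp}
f^m(z)+\eps_mt_m=\min_{y\in C_{m+1}}\{f^{m+1}(y)+\eps_m\|z-y\|\},
\end{equation}
where the minimum is attained since $\eps_{m+1}<\eps_m$. The right-hand side is at least $f^{m+1}(z)$, with equality on $C_{m+1}$. Hence $f:=f^0$ satisfies $f\ge f^m-\sum_{k<m}\eps_kt_k$, with equality on $C_m$.

Let $z\in C_m\setminus C_{m+1}$. The last relation gives $\gs f(z)\le\eps_m$. A minimiser $y$ in \eqref{eq:dp} differs from $z$ and satisfies $f(z)-f(y)=\eps_m\|z-y\|$. Thus the slope of $f$ equals $\eps_m$ on $C_m\setminus C_{m+1}$. In particular $\sigma(f)=0$.

Define $g^m$ and $g$ in the same way from $y_k,s_k$ and the same sets $C_k$. Then $g$ has the same slope as $f$. For $z:=y_1-x_1=s_0w_0-t_0v_0$ we have $(Q_0-P_0)(z)\ge0$. So \eqref{eq:sub} and its analogue for $g^1$ give
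$$
(f-g)(y_1)-(f-g)(x_1)\ge(Q_1-P_1)(z)\ge N_1(z)-\ol N_1(z)>0 .
$$
\end{proof}

\section{Results}\label{sec:res}
We begin in metric spaces. The formula below is proved in \cite{IZ} for $f$ bounded below, either for Lipschitz functions or with $rg$, $0<r<1$, in place of $g$. As in that paper, we minimise over a sublevel set.

\begin{prop}\label{pro:metric}
Let $f,g$ be proper lower semicontinuous functions on a complete metric space, with $\gs g\le\gs f$. Then
$$
\inf_{\dom f}(f-g)=\inf_{\eps\Crit f}(f-g),\qquad\forall\eps>\sigma(f).
$$
\end{prop}
\begin{proof}
Let first $f,g$ be Lipschitz. Take $a$ with $\eps':=\gs f(a)<\eps$. Then $\psi:=f-f(a)+\eps'\rho(\cdot,a)\ge0$. Fix $x_0$ and $\eta>0$, and put $h:=f-g+\eta\psi$ and $M_1:=\{h\le h(x_0)\}$. Ekeland's principle gives $x\in M_1$ such that
$$
\psi(x)-\psi(y)\le(\eps-\eps')\rho(x,y),\qquad\forall y\in M_1 .
$$
Suppose that $s:=\gs f(x)>\eps$. Choose $r\in(\eps,s)$ with $s-r\le\eta(r-\eps')$, and $y$ with $f(x)-f(y)>r\rho(x,y)$. Then $\psi(x)-\psi(y)>(r-\eps')\rho(x,y)$ and $h(y)\le h(x)$, a contradiction. So $x\in\eps\Crit f$ and $(f-g)(x)\le(f-g)(x_0)+\eta\psi(x_0)$. Let $\eta\to0$.

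In general, apply this to $f_k,g_k$ with $k>\eps$. By Lemma~\ref{lem:env} we get $f_k-g_k\ge\inf_{\eps\Crit f}(f-g)$, and we let $k\to\infty$.
\end{proof}

For equal slopes this says that $f-g$ already has its full oscillation on each set $\eps\Crit f$. Whether this oscillation must vanish depends on the space.

\begin{theorem}\label{thm:hilbert}
Let $X$ be a Hilbert space and let $f,g\in\Gamma(X)$ satisfy $|\nabla f|=|\nabla g|$. Then $\dom f=\dom g$ and
\begin{equation}\label{eq:lip}
|(f-g)(x)-(f-g)(y)|\le\|p_f-p_g\|\,\|x-y\|,\qquad\forall x,y\in\dom f .
\end{equation}
In particular, if $p_f=p_g$, as happens when $\sigma(f)=0$, then $f=g+c$ for some $c\in\R$.
\end{theorem}
Two linear functionals of equal norm show that the constant in \eqref{eq:lip} is optimal.
\begin{proof}
Let first $f,g$ be $k$-Lipschitz, and put $u:=f-g$. Start the iteration of Lemma~\ref{lem:prox} from $x_0=x$ and $y_0=y$. Let $p_n\in\pa f(x_n)$ and $q_n\in\pa g(y_n)$ have least norm. By (i) their norms tend to $\sigma(f)=\sigma(g)$, so $p_n\to p_f$ and $q_n\to p_g$. By convexity and (i),
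$$
u(x_n)-u(y_n)\le\langle p_n-q_n,x_n-y_n\rangle\le\|p_n-q_n\|\,\|x-y\| .
$$
Now (ii) gives $u(x)-u(y)\le\|p_f-p_g\|\,\|x-y\|+14\tau k^2$. Letting $\tau\to0$ and exchanging $x$ and $y$, we get \eqref{eq:lip}.

In general, by Lemma~\ref{lem:env} and the remark after it, $f_k-g_k$ is $\|p_f-p_g\|$-Lipschitz for all $k>\sigma(f)$. At a point of finite slope its value does not depend on $k$ for large $k$. Both claims follow as $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $\dim X=2$ and let $f,g\in\Gamma(X)$ satisfy $|\nabla f|=|\nabla g|$ and $\sigma(f)=0$. Then $f=g+c$ for some $c\in\R$.
\end{theorem}
\begin{proof}
As above, we may assume that $f,g$ are Lipschitz. If the slope vanishes somewhere, both functions are bounded below and \eqref{eq:tz} applies in both directions.

Otherwise take $z_n$ with $|\nabla f|(z_n)\to0$. By lower semicontinuity $|z_n|\to\infty$. Passing to a subsequence and rotating the coordinates, we may assume that $z_n/|z_n|\to(-1,0)$. The monotonicity of $\pa f$ and $\pa g$, used with the subgradients of least norm at $z_n$, shows that all subgradients have nonnegative first coordinate. So Lemma~\ref{lem:div} applies, and we keep its notation.

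Fix $\kappa>0$. We will show that $Z:=\{\Phi>\kappa\}$ is a null set. On $Z$ the pair $(P,Q)$ stays in a compact set on which $\det(P,Q)\ge0$, with equality only if $Q=-P$ is a positive multiple of $(0,1)$. Hence there is $\delta>0$ such that at each point of $Z$
$$
\text{(a)}\ \ \det(P,Q)\ge\delta\qquad\text{or}\qquad\text{(b)}\ \ P_2\le-\delta\ \text{ and }\ Q_2\ge\delta .
$$

Suppose that (b) holds at $x$. By monotonicity, the subgradients of $f$ vertically below $x$ have second coordinate at most $-\delta$. Those of $g$ vertically above $x$ have second coordinate at least $\delta$. So the vertical line through $x$ misses $\delta'\Crit f$, where $\delta':=\delta/(2\|(0,1)\|)$.

The set $\delta'\Crit f$ is connected. Indeed, it is the image of $X$ under the upper semicontinuous map $z\mapsto\mathrm{argmin}\,(f+\delta'\|\cdot-z\|)$, whose values are nonempty, compact and convex. It contains $z_n$ for large $n$, so for some $R$ it meets every vertical line with abscissa at most $R$. Thus (b) is possible only where $x_1>R$.

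For $\eta>0$ consider the Lipschitz function
$$
L(x):=f(x)+\eta[x_1-R]^++\eta^2|x| .
$$
It is coercive because $\sigma(f)=0$. We have $b\cdot\nabla f=\det(P,Q)$ and $b_1=Q_2-P_2$. So, almost everywhere on $Z$, $b\cdot\nabla L\ge\delta-O(\eta)$ in case (a), and $b\cdot\nabla L\ge2\delta\eta-O(\eta^2)$ in case (b). Fix $\eta$ for which both bounds are positive.

Take $\chi$ vanishing exactly on $(-\infty,\kappa]$ and test Lemma~\ref{lem:div} with $[r-L]^+$. We get
$$
\int_{\{L<r\}}\chi(\Phi)\,b\cdot\nabla L\,dx\le0,\qquad\forall r\in\R .
$$
Hence $Z$ is null. As $\kappa$ is arbitrary, $\vartheta(Q)\le\vartheta(P)$ almost everywhere. Exchanging $f$ and $g$ gives equality. Together with $\|P\|=\|Q\|$ this means that $\nabla f=\nabla g$ almost everywhere.
\end{proof}

In dimension three there are cycles. Here is one in $\ell_1^3$. Keep $P=(1,1,1)$, $w=e_2$ and $\theta=\frac14$, and let $Q$ pass from $(1,1,\frac12)$ to $(\frac12,1,1)$ with $v=e_1$. Then $N=(\frac34,\frac34,\frac34)$ and $\ol N=(\frac78,\frac34,\frac14)$, so the move is strict. The symmetric move with $v=e_3$ closes the cycle. The Appendix proves the following general fact, with no regularity assumption on the norm.

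\begin{prop}\label{pro:ell}
A three-dimensional normed space without cycles is Euclidean.
\end{prop}

\begin{theorem}\label{thm:main}
For a real Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] If $f,g\in\Gamma(X)$, $|\nabla f|=|\nabla g|$ and $\inf|\nabla f|=0$, then $f=g+c$ for some $c\in\R$.
\item[(ii)] The same holds for Lipschitz convex functions $f,g:X\to\R$.
\item[(iii)] The norm of $X$ comes from an inner product, or $\dim X\le2$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{thm:hilbert} and~\ref{thm:plane} give (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

If (iii) fails, the parallelogram law fails in some three-dimensional subspace $Y$. Proposition~\ref{pro:ell} and Lemma~\ref{lem:cycle} give a counterexample $f,g$ on $Y$. Extend both functions by $+\infty$ to $X$; their slopes remain equal. By Lemma~\ref{lem:env}, for large $k$ the functions $f_k,g_k$ agree with $f,g$ on $Y$ and violate (ii).
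\end{proof}

\section{Moreau--Rockafellar Theorem}\label{sec:mrt}
The Moreau--Rockafellar Theorem says that $\pa f$ determines $f\in\Gamma(X)$ up to a constant. By \eqref{eq:tz} it is enough to know the distance from $\pa f(x)$ to a single functional $p\in\dom f^*$, and the proof in \cite{IZ} rests on this. We can now say when $p$ may be taken in the closure of that set.

\begin{corr}
Let $f,g\in\Gamma(X)$ and $p\in X^*$ satisfy
$$
\mathrm{dist}(p,\pa f(x))=\mathrm{dist}(p,\pa g(x)),\qquad\forall x\in X .
$$
Then $f=g+c$ for some $c\in\R$ in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is a Hilbert space or $\dim X\le2$, and $p\in\ol{\pa f(X)}$;
\item[(b)] $X$ is a Hilbert space, and $p$ has the same nearest point in $\ol{\pa f(X)}$ and in $\ol{\pa g(X)}$.
\end{itemize}
In no other Banach space is the condition $p\in\ol{\pa f(X)}$ sufficient.
\end{corr}
\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:hilbert} to $f-p$ and $g-p$.
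\end{proof}

\section*{Appendix}
We prove Proposition~\ref{pro:ell}. Let $\dim Y=3$ and let $Y$ have no cycles. Steps 1 and 2 describe how a very short chord of $S^*$ can be turned by strict moves and carried by flat ones. Steps 3 and 4 deduce that a part of $S^*$ is smooth and positively curved. Steps 5 and 6 show that this part is a quadric and is the whole of $S^*$.

Identify $Y^*$ with $\R\times\R^2$ by an arbitrary linear isomorphism, which we call a chart. Put
$$
H(p):=\|(1,p)\|,\qquad[p]:=(1,p)/H(p)\in S^* .
$$
The function $H$ is convex, positive and Lipschitz, and
\begin{equation}\label{eq:chord}
[q]-[p]=\frac{(0,q-p)-(H(q)-H(p))[p]}{H(q)} .
\end{equation}
We view $v\in Y$ as the affine function $q\mapsto(1,q)(v)$. Then $J([p])$ is the set of affine functions supporting $H$ at $p$.

The distributional Hessian $D^2H$ is a positive semidefinite matrix measure. Let $\mu$ be its trace. Denote by $\mathcal K(p)$ the set of all limits of $\int\varphi_j\,dD^2H\big/\int\varphi_j\,d\mu$, where the $\varphi_j\ge0$ are smooth, the denominators are positive, and the supports shrink to $p$. This set consists of positive semidefinite matrices of trace one, and it is nonempty exactly on the support of $\mu$. We write $|\xi|_K:=\sqrt{\xi\cdot K\xi}$.

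Every point is the centre of an open disc $\Omega$ so small that $[p](v)\ge\frac12$ for all $p\in\Omega$ and all $v\in J_\Omega:=\bigcup_{q\in\Omega}J([q])$. Given such a disc, we use only those moves between pairs of points of $[\Omega]$ whose $N,\ol N$ are positive on $J_\Omega$. For $E$ relatively compact in $\Omega\times\R^2$ and small $t>0$ let
$$
E_t:=\{([p],[p+t\xi]):\ (p,\xi)\in E\}.
$$
For $a,b\in\Omega\times\R^2$ write $a\prec b$ if $b$ has a neighbourhood $B$ with the following property. For every neighbourhood $A$ of $a$ and all small $t$ there is a finite set $F\subset A_t$ such that each pair in $B_t$ is the end of a chain which starts in $F$ and contains a strict move.

This relation is transitive. The set $\{b:a\prec b\}$ is open, and one neighbourhood $B$ serves for any compact subset of it. Finally,
\begin{equation}\label{eq:irr}
a\prec a\quad\text{never holds.}
\end{equation}
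Otherwise take $A=B$. Each element of the finite set $F$ is then reached from an element of $F$, and this produces a cycle.

\medskip\noindent\textsc{Step 1: turning a chord.} \emph{Let $K\in\mathcal K(p)$. Then}
\begin{equation}\label{eq:turn}
(\xi'-\xi)\cdot K\xi>0\ \Longrightarrow\ (p,\xi)\prec(p,\xi').
\end{equation}
\emph{If $K$ is positive definite, the same conclusion holds whenever $|\xi'|_K>|\xi|_K>0$.}

Choose $\kappa>0$ with $(\xi'-\xi)\cdot K\xi>2\kappa|\xi|$, and put $\zeta_t(x):=\nabla H(x+t\xi)-\nabla H(x)$. For a test function $\varphi\ge0$, as $t\to0$,
$$
\frac1t\int\varphi\,\zeta_t\,dx\to\Big(\int\varphi\,dD^2H\Big)\xi,\qquad
\limsup\frac1t\int\varphi\,|\zeta_t|\,dx\le|\xi|\int\varphi\,d\mu .
$$
Use this for $\varphi=\varphi_j$ with $j$ large. It follows that any neighbourhood of $p$ contains, for all small $t$, a point $x$ such that $\zeta:=\zeta_t(x)$ exists and $(\xi'-\xi)\cdot\zeta>2\kappa|\zeta|$. In particular $\zeta\ne0$.

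Fix $\delta\in(0,1)$ with $\delta|\xi'|<\kappa$, and let $\theta:=1-\delta$. It suffices to show that there is a strict move with this $\theta$ from $([x],[x+t\xi])$ to $([q],[q+t\eta])$ whenever $(x,q,\eta,t)$ is close enough to $(p,p,\xi',0)$. The symbols $o$ and $O$ below refer to this limit.

Both $N$ and $\ol N$ tend to $\delta[p]$, so they are positive on $J_\Omega$. Let $v,w$ support $H$ at $x$ and at $x+t\xi$. The affine function $w-v$ has gradient $\zeta$ and vanishes somewhere between these two points. Hence $\|w-v\|=O(|\zeta|)$ and $[p](w-v)=o(|\zeta|)$. Consequently,
$$
z:=N(v)w-N(w)v=N(v)(w-v)-N(w-v)v=\delta(w-v)+o(|\zeta|).
$$
By \eqref{eq:chord}, $(N-\ol N)/t=(0,\theta\xi'-\xi)/H(p)+O(1)[p]+o(1)$. Since $N(z)=0$,
$$
N(w)\ol N(v)-N(v)\ol N(w)=(N-\ol N)(z)=\frac{t\delta}{H(p)}\big((\theta\xi'-\xi)\cdot\zeta+o(|\zeta|)\big).
$$
This is positive because $(\theta\xi'-\xi)\cdot\zeta>\kappa|\zeta|$. So \eqref{eq:turn} holds.

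For the second claim let $\la:=|\xi'|_K/|\xi|_K>1$, and let $\phi$ be the angle from $\xi$ to $\xi'$ in the metric $K$. Pass from $\xi$ to $\xi'$ in $m$ steps, each rotating by $\phi/m$ and multiplying by $\la^{1/m}$. For large $m$ we have $\la^{1/m}\cos(\phi/m)>1$, so \eqref{eq:turn} applies to each step.

\medskip\noindent\textsc{Step 2: carrying a chord.} For $y\in\pa H(p)$ put
$$
\Lambda_{p,y}\xi:=\big((0,\xi)-(y\cdot\xi)[p]\big)/H(p).
$$
This is an isomorphism of $\R^2$ onto the annihilator of the vector $v\in J([p])$ with gradient $y$. So it is also an isomorphism onto $Y^*/\R N$ if $N$ is positive on $J_\Omega$.

\emph{Let $p,p'\in\Omega$ and $\theta\in(0,1)$, and let $N:=[p]-\theta[p']$ be positive on $J_\Omega$. Suppose that $a\prec(p,\xi)$ for every $\xi$ which satisfies}
\begin{equation}\label{eq:carry}
\Lambda_{p,y}\xi-\theta\Lambda_{p',y'}\xi'\in\R N
\end{equation}
\emph{with some $y\in\pa H(p)$, $y'\in\pa H(p')$. Then $a\prec(p',\xi')$.}

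Indeed, for $q$ near $p'$ the ray $\theta[q]+\R_+N$ meets $S^*$ at one point $[\Pi(q)]$. The map $\Pi$ is continuous and $\Pi(p')=p$. There is a flat move from $([\Pi(q)],[\Pi(q+t\eta)])$ to $([q],[q+t\eta])$. Let $(q,\eta,t)\to(p',\xi',0)$. By \eqref{eq:chord}, the mean value theorem for $H$ and the isomorphism just noted, the quotient $(\Pi(q+t\eta)-\Pi(q))/t$ stays bounded and its cluster points solve \eqref{eq:carry}. These solutions form a compact set, and the claim follows.

If $N$ is a multiple of $(1,\nu)$, projection along $N$ turns \eqref{eq:carry} into
\begin{equation}\label{eq:carry2}
\frac1{H(p)}\Big(\xi+\frac{y\cdot\xi}{H(p)}(\nu-p)\Big)=\frac\theta{H(p')}\Big(\xi'+\frac{y'\cdot\xi'}{H(p')}(\nu-p')\Big).
\end{equation}
Let $r:=|p-p'|$ and $\delta:=1-\theta$, with $r/\delta$ small. Then $N/\delta=[p']+O(r/\delta)$. So $N$ is positive on $J_\Omega$ and $|\nu-p|=O(r/\delta)$. Hence \eqref{eq:carry2} gives
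$$
|\xi-\xi'|\le C\big(\delta+|y-y'|\,r/\delta\big)|\xi'| .
$$
We take $\delta=\sqrt r$ in general, and a large multiple of $r$ where $\nabla H$ is Lipschitz. Thus, for small $r$,
\begin{equation}\label{eq:short}
\text{if }a\prec(p,\xi)\text{ whenever }|\xi-\xi'|\le\omega|\xi'|,\text{ then }a\prec(p',\xi').
\end{equation}
Here $\omega=C\sqrt r$ in general, and $\omega=Cr$ where $\nabla H$ is Lipschitz.

\medskip
Let $G$ be the set of those $p$ for which $\mathcal K(p)$ contains a positive definite matrix.

\medskip\noindent\textsc{Step 3:} \emph{$G$ is nonempty.}

Choose $p_0$ such that $[p_0]$ is an extreme point of the dual ball, and centre $\Omega$ at $p_0$. Then $H$ is not affine near $p_0$, so there is $K\in\mathcal K(p_0)$. Suppose that $K=e\otimes e$, and let $\tau\ne0$ be orthogonal to $e$. Take points of differentiability $p_j\to p_0$ with $\nabla H(p_j)\to y_0$, and put $\Xi:=\Lambda_{p_0,y_0}\tau$.

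The derivative of the dual norm in the direction $\Xi$ cannot vanish almost everywhere near the extreme point $[p_0]$. So there is $p'\in\Omega$ with
$$
J([p'])=\{v'\},\qquad\Xi(v')\ne0,\qquad[p']\notin\mathrm{span}\{\Xi,[p_0]\}.
$$
For $\theta<\frac12$ the positivity required in Step 2 is automatic. Then \eqref{eq:carry}, with $p=p_0$ and $y=y_0$, defines an isomorphism $L_\theta:\xi\mapsto\xi'$. The vector $\Lambda_{p',y'}L_\theta\tau$ annihilates $v'$ and lies in the plane $\mathrm{span}\{\Xi,[p_0]-\theta[p']\}$. Two of these planes meet only in $\R\Xi$, so different $\theta$ give different directions $L_\theta\tau$.

Let $L'$ be the analogous isomorphism from $p'$ back to $(p_0,y_0)$, with ratio $\frac14$. We can choose $\theta$ so that $\tau$ is not an eigenvector of $T:=L'L_\theta$. Then $e\cdot T^{-1}\tau\ne0$. For $\xi:=\tau+se$, with $s$ small and of the same sign as $e\cdot T^{-1}\tau$, we have $(T^{-1}\xi-\xi)\cdot K\xi>0$. By \eqref{eq:turn},
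$$
a:=(p_0,\xi)\prec(p_0,T^{-1}\xi).
$$
Define $T_j$ like $T$, with $(p_j,\nabla H(p_j))$ in place of $(p_0,y_0)$. Then $T_j\to T$. By openness, $a\prec(p_j,T_j^{-1}\eta)$ for all large $j$ and all $\eta$ in a fixed neighbourhood of $\xi$. Step 2, used twice, gives $a\prec(p_j,\eta)$. Now \eqref{eq:short} gives $a\prec a$, contrary to \eqref{eq:irr}. So $p_0\in G$.

\medskip\noindent\textsc{Step 4:} \emph{$G$ is open, and on it $H\in C^{2,1}_{\rm loc}$ and $D^2H$ is positive definite.}

Let $K\in\mathcal K(p)$ be positive definite and let $K'\in\mathcal K(p')$, with $p'$ close to $p$. We use \eqref{eq:short} in the norm $|\cdot|_K$. This changes $C$ by a factor depending only on the least eigenvalue of $K$. Let $\la_1\le\la_2$ be the minimum and the maximum of $|\cdot|_{K'}$ on $\{|\cdot|_K=1\}$. Let $\xi$ be a maximiser, and put $a:=(p,\xi)$.

By Step 1 and \eqref{eq:short}, $a\prec(p',\xi')$ whenever $|\xi'|_K>1/(1-\omega)$. By Step 1 at $p'$, the same is then true whenever $|\xi'|_{K'}>\la_1/(1-\omega)$. (If $\la_1=0$, apply \eqref{eq:turn} starting from a long vector just off the kernel of $K'$, on the same side as $\xi'$.) On the ball $|\xi'-\xi|_K\le\omega$ we have $|\xi'|_{K'}\ge(1-\omega)\la_2$. So \eqref{eq:short} and \eqref{eq:irr} force $(1-\omega)^2\la_2\le\la_1$. Both matrices have trace one, hence
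\begin{equation}\label{eq:hold}
|K-K'|\le C\omega .
\end{equation}

Let $p_0\in G$. By \eqref{eq:hold}, on the support of $\mu$ near $p_0$ the set $\mathcal K(p)$ is a single matrix $K(p)$, uniformly positive definite and H\"older continuous in $p$. Extend $K$ to a small disc about $p_0$, keeping these properties and the trace. Differentiation of measures gives $D^2H=K\mu$ there.

So the mollifications $H_\eps$ satisfy $|D^2H_\eps|^2\le C\det D^2H_\eps$ on a smaller disc. The integral of this determinant is the area of the image of $\nabla H_\eps$, which is bounded. Thus $H\in W^{2,2}$ near $p_0$, and $F:=\pa_1H+i\pa_2H$ solves the Beltrami equation
$$
F_{\bar z}=(K_{11}-K_{22}+2iK_{12})F_z .
$$
The coefficient is H\"older continuous, and its modulus $\sqrt{1-4\det K}$ is bounded away from $1$. By the Korn--Lichtenstein theorem such an equation has locally a solution which is a $C^1$ diffeomorphism. By Sto\"{\i}low's theorem every $W^{1,2}$ solution is a holomorphic function of that one. See \cite{AIM} for both.

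Our $F$ is not constant, so its fibres are discrete. They are also convex, since $H$ is convex. Hence $F$ is injective, the holomorphic factor has no critical points, and $F$ is a $C^1$ diffeomorphism. So $H\in C^2$ near $p_0$, with positive definite Hessian.

Now \eqref{eq:hold} holds with $\omega=Cr$, that is, $K$ is locally Lipschitz. With $h:=\Delta H$, the identity $\dv\cof D^2H=0$ reads $(\cof K)\nabla h=-h\dv\cof K$. It may be multiplied by the Lipschitz matrix $(\cof K)^{-1}$. So $\nabla h$ is locally bounded, and $D^2H=hK$ is locally Lipschitz.

\medskip\noindent\textsc{Step 5:} \emph{At each point of $G$ where $D^2H$ is differentiable, the cubic form $D^3H$ is divisible by the quadratic form $D^2H$.}

This property does not depend on the chart. Indeed, let $q_2,q_3$ be the second and third differentials of the dual norm at $P$. By homogeneity $q_2(E+sP)=q_2(E)$ and $q_3(E+sP)=q_3(E)-3sq_2(E)$. So we may assume that the point is $0$ and that
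$$
H(0)=1,\qquad\nabla H(0)=0,\qquad D^2H(0)=I .
$$
Put $T:=D^3H(0)$. For $e\ne0$ let $\phi(e):=T(n,n,e)$, where $n$ is a unit vector orthogonal to $e$.

Take a triangle with vertices $b_0,b_1,b_2,b_3=b_0$, sides $e_i:=b_{i+1}-b_i$ and unit normals $n_i$. Fix $\eps>0$, and take $\Omega$ about $0$ so small that the functionals $(\eps,-e_i)$ exceed $\eps/2$ on $J_\Omega$. For small $r>0$ apply Step 2 with $p=rb_i$, $p'=rb_{i+1}$ and $\theta=1-\eps r$. Then $N=r(\eps,-e_i)+O(r^2)$ is positive on $J_\Omega$, and $\nu$ is bounded as $r\to0$. For $\xi=n_i$, equation \eqref{eq:carry2} becomes
$$
n_i+(p\cdot n_i)\nu=\theta\big(\xi'+(p'\cdot\xi')\nu\big)+O(r^2).
$$
As $p\cdot n_i=p'\cdot n_i$, its solution is $\xi'=n_i/\theta+O(r^2)$. Hence
$$
\frac{\xi'\cdot D^2H(p')\xi'}{n_i\cdot D^2H(p)n_i}=1+r\big(2\eps+\phi(e_i)\big)+o(r).
$$
By Step 1, at each vertex the chord can be turned to any direction with an arbitrarily small increase of its $D^2H$-length. If the product of the three ratios were less than $1$, going round the triangle would contradict \eqref{eq:irr}. Letting $r\to0$ and then $\eps\to0$, we get $\sum_i\phi(e_i)\ge0$.

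Since $\phi(se)=s\phi(e)$ for all $s\neq0$, the opposite triangle gives equality. So $\phi$ is linear. The function $T(e,e,e)/|e|^2+\phi(e)$ is the trace of $T(\cdot,\cdot,e)$, which is linear too. Thus $|e|^2$ divides $T(e,e,e)$.

\medskip\noindent\textsc{Step 6: conclusion.} By Step 5, almost everywhere on $G$ there is a vector $\ell$ with
$$
H_{ijk}=\ell_iH_{jk}+\ell_jH_{ik}+\ell_kH_{ij}.
$$
Contracting with the inverse Hessian gives $4\ell=\nabla\log\det D^2H$. So the locally Lipschitz matrix $W:=(\det D^2H)^{-3/4}D^2H$ satisfies $\pa_e(e\cdot We)=0$ for all $e$, that is,
$$
\pa_1W_{11}=\pa_2W_{22}=\pa_2W_{11}+2\pa_1W_{12}=\pa_1W_{22}+2\pa_2W_{12}=0 .
$$
These equations imply that all third distributional derivatives of $W$ vanish. Hence $D^2H=(\det W)^{-3/2}W$ is smooth on $G$.

We now use the Maschke--Pick--Berwald theorem \cite[Theorem~II.4.5]{NS}: a smooth connected surface with nondegenerate second fundamental form and vanishing affine cubic form lies in a quadric. For a graph, the vanishing of that form is the divisibility in Step 5. So over a component $G_0$ of $G$ the graph of $H$ lies in a quadric $\mathcal Q$.

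Having points of positive curvature, $\mathcal Q$ is projectively nondegenerate. It is therefore smooth, with nowhere vanishing curvature. Let $p\in\ol{G_0}$. The tangent plane of $\mathcal Q$ at $(p,H(p))$ is not vertical, because $H$ is Lipschitz. So $D^2H/\Delta H$ has a positive definite limit at $p$ along $G_0$. This limit belongs to $\mathcal K(p)$, whence $p\in G$. Thus $G_0$ is open and closed, and $G_0=\R^2$.

The projective map $(p,h)\mapsto(1,p)/h$ takes the graph of $H$ onto an open half of $S^*$. The chart was arbitrary, so every open half of $S^*$ lies in a nondegenerate quadric. Two such quadrics with a common open piece coincide. Hence the compact surface $S^*$ lies in a single quadric, and so it is an ellipsoid. \qed

\end{document}
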